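\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Tur\'an determinants and the ultraspherical lower envelope]
{Tur\'an determinants and the lower envelope of ultraspherical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n^{(a,b)}$ denote the Jacobi polynomial of degree $n$, scaled to
take the value one at $x=1$. Castillo and Sadigova recently showed that,
for $\alpha\ge0$, the least of the numbers $R_n^{(\alpha,\alpha)}(x)$,
$n\ge0$, is $R_k^{(\alpha,\alpha)}(x)$, where $k$ is the first positive
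index for which $R_k^{(\alpha+1,\alpha)}$ has a zero in $[x,1)$.
We give a short proof of this theorem. Its main step is a first-order
inequality for Tur\'an determinants, valid for all $\alpha\ge0$ at once.
The argument also shows that their Legendre example is the only
exception to the monotonicity asked for in Question~1 of
de Oliveira Filho's thesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P_n^{(a,b)}$, $a,b>-1$, be the Jacobi polynomials, and normalise
them by
\[
R_n^{(a,b)}(x)=\frac{P_n^{(a,b)}(x)}{P_n^{(a,b)}(1)},\quad n\ge0.
\]
This paper concerns the minimum of $R_n^{(\alpha,\alpha)}(x)$ over all
degrees $n$, with $\alpha\ge0$ and $x$ fixed. That minimum determines the
theta function of a distance graph on the sphere, and hence a lower bound
for its measurable chromatic number, as shown by Bachoc, Nebe,
de Oliveira Filho, and Vallentin \cite[Theorem~6.2]{BNOV}.

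For $n\ge1$, denote by $\xi_n$ the largest zero of
$R_n^{(\alpha+1,\alpha)}$, and set $\xi_0=-1$. These numbers increase
strictly to $1$ \cite[Theorems~3.3.1, 3.3.2, and~6.1.1]{Szego}, so the
intervals $[\xi_{k-1},\xi_k]$ cover $[-1,1)$. The following theorem of
Castillo and Sadigova \cite[Theorem~1.1]{CS} settles Question~2 in the
thesis of de Oliveira Filho \cite[Section~3.5d]{Oliveira}.

\begin{theorem}\label{thm:main}
If $\alpha\ge0$, $k\ge1$, and $\xi_{k-1}\le x\le\xi_k$, then
\[
R_k^{(\alpha,\alpha)}(x)=\min_{n\ge0}R_n^{(\alpha,\alpha)}(x).
\]
\end{theorem}

Before \cite{CS}, the conclusion had been obtained at one point of each
interval with $k\ge2$, namely the largest zero of
$P_{k-1}^{(\alpha+1,\alpha+1)}$; see \cite[Proposition~7.1]{BNOV},
\cite[Theorem~3.8]{Oliveira}, and Koornwinder's account
\cite{Koornwinder}. The proof in \cite{CS}, the only one we know of,
writes the later polynomials in terms of two auxiliary families and
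reduces these to $\alpha=0$ by a positive connection formula. It then
combines a rotation estimate, two energy decay estimates, and a Rayleigh
quotient. The first two intervals are handled through the Laplace
integral, and two appendices supply the polynomial inequalities for the
degrees left over.

We give a direct proof that needs none of these steps. On
$[\xi_{k-1},\xi_k]$ the sequence of values has a local minimum at degree
$k$, and we must show that it never falls below that level afterwards.
For $x\ge0$, we follow a shifted Tur\'an determinant $G_n$. It is at most
$k+1$ just after the local minimum, it contracts at every step, and it
would be at least $Nx$ if the sequence returned to the same level at
degree $N$. These three facts exclude a return when
$x\ge1/(2\alpha+3)$. For smaller $x$, it is enough to compare with
degrees one and two.

The tools are classical. The recurrence for Tur\'an determinants is a
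case of an identity of Berg and Szwarc \cite[Proposition~2.1]{BS}.
The energy that drives it is the one used in \cite[Section~3]{CS}, and
goes back to Sz\'asz's comparison of relative extrema \cite{Szasz}.
We also use Sonin's function \cite[Sections~7.3 and~7.33]{Szego},
Stieltjes' relation between the zeros \cite[Section~6.7]{Szego}, and four
low-degree factorisations that also occur in \cite[Appendix~B]{CS}.
The new ingredient is Proposition~\ref{prop:return}. We quote without
proof only the standard facts about Jacobi polynomials stated above and
in Section~\ref{sec:descent}.

Section~\ref{sec:recurrences} collects the identities.
Section~\ref{sec:returns} proves the theorem for $x\ge1/(2\alpha+3)$,
and Section~\ref{sec:remaining} deals with the other points.
In Section~\ref{sec:indices}, we read off all minimising degrees.

\section{Recurrences and quadratic forms}\label{sec:recurrences}

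From now on, $U_n=R_n^{(\alpha,\alpha)}$, $Q_n=R_n^{(\alpha+1,\alpha)}$,
and
\[
d=2\alpha+2\ge2,\qquad t_0=\frac1{d+1},\qquad
\rho_n=\frac{n}{n+d-1}\in(0,1)\quad(n\ge1).
\]
We omit the argument $x$ when it is fixed.

\subsection{The initial descent}\label{sec:descent}

We have $U_0=1$ and $U_1=x$. In our normalisation, formulas (4.7.17),
(4.7.27), and (4.5.4) of \cite{Szego} read
\begin{align}
U_{n+1}&=xU_n+\rho_n(xU_n-U_{n-1}),&&n\ge1,\label{eq:recurrence}\\
(1-x^2)U_n'&=n(U_{n-1}-xU_n),&&n\ge1,\label{eq:derivative}\\
(\alpha+1)(U_n-U_{n+1})&=(n+\alpha+1)(1-x)Q_n,&&n\ge0.
\label{eq:contiguous}
\end{align}
The Jacobi differential equation \cite[(4.2.1)]{Szego} gives
\begin{align}
(1-x^2)U_n''-d\,xU_n'+n(n+d-1)U_n&=0,\label{eq:ode-U}\\
(1-x^2)Q_n''-\bigl(1+(d+1)x\bigr)Q_n'+n(n+d)Q_n&=0.\label{eq:ode-Q}
\end{align}
In particular,
\begin{equation}\label{eq:U2}
U_2=\frac{(d+1)x^2-1}{d},\qquad \xi_1=-t_0,\qquad U_2(\pm t_0)=-t_0.
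\end{equation}

The zeros of $Q_n$ are simple, lie in $(-1,1)$, and strictly interlace
those of $Q_{n+1}$ \cite[Theorems~3.3.1 and~3.3.2]{Szego}. Hence, on
$(\xi_{k-1},\xi_k)$, the polynomials $Q_0,\ldots,Q_{k-1}$ are positive
and $Q_k$ is negative. As observed in \cite{Koornwinder},
\eqref{eq:contiguous} then yields
\begin{equation}\label{eq:descent}
U_0\ge U_1\ge\cdots\ge U_k\le U_{k+1},\quad \xi_{k-1}\le x\le\xi_k.
\end{equation}
Thus only the degrees $n\ge k+2$ are in question.

\subsection{The energy and the Tur\'an determinant}

\begin{lemma}\label{lem:forms}
Let $-1<x<1$, and let $(y_n)_{n\ge0}$ be a real solution of the
recurrence \eqref{eq:recurrence}. For $n\ge1$, put
\[
E_n=y_{n-1}^2-2xy_{n-1}y_n+y_n^2,\qquad T_n=y_n^2-y_{n-1}y_{n+1}.
\]
Then
\begin{gather}
(1-x^2)y_n^2\le E_{n+1}\le E_n,\label{eq:energy}\\
(n+d-1)T_n=nE_n+(d-1)y_n(y_n-xy_{n-1}),\label{eq:turan}\\
(n+d)T_{n+1}=nT_n+E_{n+1}.\label{eq:turan-step}
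\end{gather}
\end{lemma}

\begin{proof}
Completing the square gives
\begin{equation}\label{eq:squares}
\begin{aligned}
E_n&=(1-x^2)y_n^2+(xy_n-y_{n-1})^2,\\
E_{n+1}&=(1-x^2)y_n^2+(y_{n+1}-xy_n)^2.
\end{aligned}
\end{equation}
Since $y_{n+1}-xy_n=\rho_n(xy_n-y_{n-1})$, this proves
\eqref{eq:energy}. Next write the recurrence as
\begin{equation}\label{eq:cleared}
(n+d-1)y_{n+1}+ny_{n-1}=(2n+d-1)xy_n.
\end{equation}
Eliminating $y_{n+1}$ from $T_n$ gives \eqref{eq:turan}. Eliminating
$y_{n-1}$ instead gives
\[
nT_n=nE_{n+1}+(d-1)y_{n+1}(y_{n+1}-xy_n).
\]
Subtract this from \eqref{eq:turan} at index $n+1$ to obtain
\eqref{eq:turan-step}.
\end{proof}

\section{Returns to a local minimum and the largest zero}
\label{sec:returns}

We first show that a return to the level of a local minimum forces an
upper bound on $x$. A lower bound for $\xi_{k-1}$ will then contradict it.

\begin{proposition}\label{prop:return}
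Let $0\le x<1$, $k\ge1$, and $U_{k-1}\ge U_k\le U_{k+1}$. Suppose that
$U_N\le U_k$ for some $N\ge k+2$. Then $N\ge k+4$ and
\begin{equation}\label{eq:return}
x\left(1+\frac{3(d-2)}{k+4}\right)\le\left(\frac{k+1}{k+4}\right)^2.
\end{equation}
\end{proposition}

\begin{proof}
We may take the least such $N$. By \eqref{eq:cleared},
\[
(k+d-1)(U_{k+1}-U_k)+k(U_{k-1}-U_k)=-(2k+d-1)(1-x)U_k,
\]
so $U_k\le0$. If $U_k=0$, then also $U_{k-1}=0$, and running the
recurrence backwards gives $U_0=0$, which is false. Hence $U_k<0$.
Put $y_n=U_n/U_k$, and form $E_n$ and $T_n$ from this solution. Then
\[
y_k=1,\qquad y_{k\pm1}\le1,\qquad y_{N-1}\le1\le y_N.
\]

\smallskip
\noindent\emph{The first three steps.}
Since $y_{k+1}-x=\rho_k(x-y_{k-1})\ge-(1-x)$, we have
\begin{equation}\label{eq:start}
|y_{k+1}-x|\le1-x,\qquad |y_{k+1}|\le1.
\end{equation}
The recurrence now gives
\begin{align*}
y_{k+2}&=xy_{k+1}+\rho_{k+1}(xy_{k+1}-1)\le xy_{k+1}<1,\\
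y_{k+3}&=(1+\rho_{k+2})xy_{k+2}-\rho_{k+2}y_{k+1}
\le\bigl(x^2-\rho_{k+2}(1-x^2)\bigr)y_{k+1}<1,
\end{align*}
because the last coefficient lies in $(-1,1)$. Therefore $N\ge k+4$.

\smallskip
\noindent\emph{The contraction.}
By \eqref{eq:energy}, \eqref{eq:squares}, and \eqref{eq:start},
\begin{equation}\label{eq:energy-start}
E_n\le E_{k+1}=1-x^2+(y_{k+1}-x)^2\le2(1-x),\quad n\ge k+1.
\end{equation}
Define
\[
G_n=(n+d-1)\left(\frac{T_n}{1-x}-1\right).
\]
Since $d\ge2$, \eqref{eq:turan-step} and \eqref{eq:energy-start} give
\begin{equation}\label{eq:contraction}
G_{n+1}=\rho_nG_n+\frac{E_{n+1}}{1-x}-d\le\rho_nG_n,\quad n\ge k+1.
\end{equation}
To estimate $G_n$ at the two ends, use \eqref{eq:turan} in the form
\[
G_n=n\left(\frac{E_n}{1-x}-1\right)
+(d-1)\left(\frac{y_n(y_n-xy_{n-1})}{1-x}-1\right).
\]
At $n=k+1$, the first bracket is at most $1$ by
\eqref{eq:energy-start}, and the second is at most $0$ by
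\eqref{eq:start}. At $n=N$, we have $y_N\ge1$, $E_N\ge1-x^2$, and
$y_N-xy_{N-1}\ge1-x$, so the brackets are at least $x$ and $0$. Thus
$G_{k+1}\le k+1$ and $G_N\ge Nx$. Iterating \eqref{eq:contraction} and
using $N\ge k+4$, we find
\[
(k+4)x\le G_N\le(k+1)\prod_{n=k+1}^{N-1}\rho_n
\le(k+1)\rho_{k+1}\rho_{k+2}\rho_{k+3}.
\]
This implies \eqref{eq:return}, since
\[
\prod_{n=k+1}^{k+3}\frac1{\rho_n}
=\prod_{n=k+1}^{k+3}\frac{n+1}{n}\left(1+\frac{d-2}{n+1}\right)
\ge\frac{k+4}{k+1}\left(1+\frac{3(d-2)}{k+4}\right).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:right}
If $\xi_{k-1}\le x\le\xi_k$ and $x\ge t_0$, then $U_n>U_k$ for every
$n\ge k+2$.
\end{corollary}

\begin{proof}
By \eqref{eq:descent} and Proposition~\ref{prop:return}, it suffices to
show that \eqref{eq:return} fails. If $k\le3$, its left-hand side is at
least
\[
t_0\left(1+\frac{d-2}{3}\right)=\frac13>\frac{16}{49}
\ge\left(\frac{k+1}{k+4}\right)^2.
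\]
Let $k\ge4$, put $\xi=\xi_{k-1}$, and let $x_1,\ldots,x_{k-2}$ be the
other zeros of $Q_{k-1}$. They lie in $(-1,\xi)$, so \eqref{eq:ode-Q}
gives
\[
\frac{1+(d+1)\xi}{1-\xi^2}=\frac{Q_{k-1}''(\xi)}{Q_{k-1}'(\xi)}
=\sum_{j=1}^{k-2}\frac2{\xi-x_j}\ge\frac{2(k-2)}{1+\xi}.
\]
Hence $x\ge\xi\ge(2k-5)/(2k+d-3)$, and the left-hand side of
\eqref{eq:return} is at least
\[
\frac{2k-5}{2k+d-3}\left(1+\frac{d-2}{2k-1}\right)
=\frac{2k-5}{2k-1}>\left(\frac{k+1}{k+4}\right)^2.
\]
The last inequality is equivalent to $8k(k-1)>79$.
\end{proof}

\section{The remaining points and completion}\label{sec:remaining}

For $x<t_0$, we compare $U_n$ with $\min\{U_1,U_2\}$. In this section,
$E_n$ is formed from the solution $y_n=U_n$.

\begin{lemma}\label{lem:modulus}
Let $-1<x<1$.
\begin{enumerate}
\item[(i)] If $(d+3)x^2>1$, then $|U_n|<|x|$ for every $n\ge2$.
\item[(ii)] If $(d+3)x^2\le1$, then $|U_n|<\max\{|x|,t_0\}$ for every
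$n\ge6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The recurrence gives $U_3-xU_2=-2x(1-x^2)/d$. Hence, for $n\ge2$,
\eqref{eq:energy} and \eqref{eq:squares} yield
\[
U_n^2\le\frac{E_3}{1-x^2}=U_2^2+\frac{4x^2(1-x^2)}{d^2}
=x^2-\frac{(1-x^2)\bigl((d-1)(d+3)x^2-1\bigr)}{d^2}<x^2.
\]

(ii) Consider Sonin's function
\[
f(t)=U_6(t)^2+\frac{(1-t^2)U_6'(t)^2}{6(d+5)}.
\]
By \eqref{eq:derivative} and \eqref{eq:squares},
\[
(1-x^2)f(x)=(1-x^2)U_6^2+\rho_6(xU_6-U_5)^2\ge E_7.
\]
Thus $U_n^2\le f(x)$ for $n\ge6$, by \eqref{eq:energy}. The function $f$
is even, and \eqref{eq:ode-U} gives
\[
f'(t)=\frac{2(d-1)tU_6'(t)^2}{6(d+5)}\le\frac{2(d-1)t}{1-t^2}f(t),
\quad 0\le t<1.
\]
So $(1-t^2)^{d-1}f(t)$ is non-increasing on $[0,1)$. Put
$s=\max\{x^2,t_0^2\}$. Since $(d+2)(d+4)\ge8(d+1)$, we obtain
\[
(1-s)^{d-1}f(x)\le f(0)=(\rho_1\rho_3\rho_5)^2
=\left(\frac{15}{d(d+2)(d+4)}\right)^2\le\frac{225}{64}\,\frac{t_0^2}{d^2}.
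\]
On the other hand, $t_0^2\le s\le1/d$, and $u(1-u)^{d-1}$ increases for
$0\le u\le1/d$. Bernoulli's inequality therefore gives
\[
s(1-s)^{d-1}\ge t_0^2\bigl(1-(d-1)t_0^2\bigr)
=t_0^2\,\frac{d^2+d+2}{(d+1)^2}\ge\frac{32}{9}\,\frac{t_0^2}{d^2},
\]
where we used $d^2+d+2\ge8$ and $d+1\le3d/2$. As $225/64<32/9$, it
follows that $f(x)<s$.
\end{proof}

\begin{lemma}\label{lem:low}
If $-1<x<0$ and $3\le n\le5$, then $U_n\ge\min\{U_1,U_2\}$. Equality
holds only for $(d,x,n)=(2,-1/3,5)$.
\end{lemma}

\begin{proof}
Write $x=-t$. By Lemma~\ref{lem:modulus}(i), we may assume that
$(d+3)t^2\le1$. The recurrence gives
\begin{align*}
U_2-U_1&=\frac{(1+t)\bigl((d+1)t-1\bigr)}{d},\qquad
U_3-U_1=\frac{(d+3)t(1-t^2)}{d},\\
U_4-U_2&=\frac{(d+5)(1-t^2)\bigl(1-(d+3)t^2\bigr)}{d(d+2)},\\
U_5-U_1&=\frac{(d+5)t(1-t^2)\bigl((d+7)t^2+d-3\bigr)}{d(d+2)}.
\end{align*}
Thus $U_3>U_1$ and $U_4\ge U_2$. If $U_4=U_2$, then $t>t_0$, so
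$U_4>U_1$. For degree five, the identity
\[
(d+7)t^2+d-3=\bigl((d+1)^2t^2-1\bigr)+(d-2)\bigl(1-(d+3)t^2\bigr)
\]
shows that
\[
U_5-U_1\ge c\,(U_2-U_1),\qquad
c=\frac{(d+5)t(1-t)\bigl(1+(d+1)t\bigr)}{d+2}>0.
\]
If $t>t_0$, then $U_2>U_1$, and so $U_5>U_1$. If $t<t_0$, then $U_2<U_1$
and $c\le(d+5)/(2d+4)<1$, and so $U_5>U_2$. If $t=t_0$, the same
identity gives $U_5\ge U_1=U_2$, with equality exactly when $d=2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
If $x=-1$, then $k=1$ and $U_n=(-1)^n\ge U_1$. Let $x>-1$. In view of
\eqref{eq:descent}, it is enough to prove that
\begin{equation}\label{eq:strict}
U_n\ge U_k,\quad n\ge k+2.
\end{equation}
For $x\ge t_0$, this is Corollary~\ref{cor:right}. For $x<t_0$,
\eqref{eq:descent} and \eqref{eq:U2} give
\[
U_k\le\min\{U_1,U_2\}\le-\max\{|x|,t_0\};
\]
in the second inequality, use $U_1$ when $x\le-t_0$ and $U_2$ when
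$|x|\le t_0$. Lemma~\ref{lem:modulus} therefore covers all $n\ge6$.
If $n\le5$ and $x<0$, Lemma~\ref{lem:low} applies. If $n\le5$ and
$x\ge0$, then $k\ge2$ because $\xi_1<0$. Hence $n\le k+3$, and the first
assertion of Proposition~\ref{prop:return} gives $U_n>U_k$.
\end{proof}

\section{Minimising indices}\label{sec:indices}

The inequalities above also identify the ties. For $\alpha>0$, the next
statement is \cite[Proposition~6.3]{CS}, and the exceptional point was
found in \cite[Section~6]{CS}. What we add is that there is no other
exception when $\alpha=0$.

\begin{corollary}\label{cor:indices}
Let $\alpha\ge0$, $-1<x<1$, and $\xi_{k-1}<x\le\xi_k$, and suppose that
$(\alpha,x)\ne(0,-1/3)$. The only minimising degree is $k$ if $x<\xi_k$,
and the minimising degrees are $k$ and $k+1$ if $x=\xi_k$.
For $(\alpha,x)=(0,-1/3)$, they are $1$, $2$, and $5$.
\end{corollary}

\begin{proof}
Since $x>\xi_{k-1}$, \eqref{eq:contiguous} gives $U_0>\cdots>U_k$, and
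$U_{k+1}=U_k$ exactly when $x=\xi_k$. Every case in the proof of
\eqref{eq:strict} gave a strict inequality, apart from the single
equality $U_5=U_1$ at $\alpha=0$, $x=\xi_1=-1/3$ in Lemma~\ref{lem:low}.
\end{proof}

Question~1 in \cite[Section~3.5d]{Oliveira} asks whether, for $-1<x<1$,
the sequence $(U_n(x))_{n\ge0}$ decreases up to any degree at which it
attains its minimum. With ``decreases'' read in the weak sense,
Corollary~\ref{cor:indices} and \eqref{eq:descent} show that it does for
every pair $(\alpha,x)$ other than $(0,-1/3)$.

\end{document}
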